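\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\makeatletter
\def\@seccntformat#1{\csname the#1\endcsname.\quad}
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
 {3.25ex plus 1ex minus .2ex}{-.5em}{\normalfont\normalsize\bfseries}}
\makeatother
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\bn}{\mathbf n}
\newcommand{\ca}{\mathcal A}
\newcommand{\cp}{\mathcal P}
\newcommand{\cd}{\mathcal D}
\newcommand{\mA}{\mathrm A_\infty}
\newcommand{\mF}{\mathrm F}
\newcommand{\As}{\mathit{As}}
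\newcommand{\Ass}{\mathit{As1}}
\newcommand{\FAs}{\mathit{FAs}}
\newcommand{\FAss}{\mathit{FAs1}}
\newcommand{\HOM}{\mathcal H\mathit{om}}
\newcommand{\nOp}{{}_n\mathrm{Op}_1}
\newcommand{\tens}{\otimes}
\newcommand{\rz}{\rho_\varnothing}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bv}{\mathbf v}
\newcommand{\bone}{\mathbf1^{\mathsf{su}}}
\newcommand{\lx}{\mathtt x}
\newcommand{\lj}{\mathtt j}
\newcommand{\sff}{\mathsf f}
\newcommand{\sfu}{\mathsf u}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfg}{\mathsf g}
\newcommand{\sfh}{\mathsf h}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfq}{\mathsf q}
\newcommand{\sfy}{\mathsf y}

\begin{document}
\title{Units of $A_\infty$-morphisms with several entries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morphisms from $n$ $A_\infty$-algebras to a single one are governed by
Lyubashenko's resolution of a module over the associative operad. Its
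known unital counterpart has infinitely many additional generators in
every arity. We show that four additional generators for the operad and
two for the module suffice, for every $n$ and over any commutative ring,
and that these numbers are the least possible. The same holds when only
some of the entries are unital. We also prove Lyubashenko's conjecture
that every unital $A_\infty$-morphism with several entries admits a
homotopy unital structure. This structure is unique up to a contractible
choice.
\end{abstract}

A homotopy invariant version of an algebraic notion is obtained by
resolving the operad, or the operad module, that governs the strict
version. For morphisms $A_1,\dots,A_n\to B$ this was done by Lyubashenko
\cite{Lyu12}. The main theorem of that article says that the module
$(\mA,\mF_n)$ of $A_\infty$-morphisms is a cofibrant replacement of the
module $(\As,\FAs_n)$, which describes $n$ commuting homomorphisms of
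associative algebras. The theorem has a counterpart for unital algebras,
the cofibrant replacement $(\mA^{hu},\mF_n^{hu})$ of $(\Ass,\FAss_n)$,
see also \cite{Lyu15}. The first resolution is economical: it has at most
one generator in each arity, and its differential is decomposable. The
second is obtained from the first by adjoining infinitely many generators
in every arity.

Here we show that finitely many are enough. We treat the two cases and
those between them together, requiring units in an arbitrary set of
entries. For each such set we find the exact number of generators which
have to be adjoined to $(\mA,\mF_n)$. If all entries are unital, the
result is a cofibrant replacement of $(\Ass,\FAss_n)$ with four new
generators in the operad and two in the module.

The proof rests on a lifting property of the embedding of $(\mA,\mF_n)$
into $(\mA^{hu},\mF_n^{hu})$. The same property settles the conjecture
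stated in \cite{Lyu12}: an $A_\infty$-morphism that preserves the
cohomology classes of the units admits a homotopy unital structure.

\subsection{Notations and conventions.}
The ground ring $\kk$ is commutative and non-zero. We fix $n\ge1$ and put
$\bn=\{1,\dots,n\}$. The standard basis of $\NN^n$ is $e_1,\dots,e_n$,
and $|\ell|=\ell^1+\dots+\ell^n$. Operads are non-symmetric and
differential graded, with $\deg\partial=1$. As in \cite{Lyu12}, maps act
on the right and are composed from left to right, subject to the Koszul
rule. Thus,
\[ (y\tens z)\partial=y\tens z\partial+(-1)^{\deg z}y\partial\tens z. \]
For cycles $y,z$ we write $y\sim z$ if $y-z$ is a boundary.

\subsection{Motivation.}
Homotopy unital $A_\infty$-algebras come from Floer theory
\cite{FOOO09}. Their operad $\mA^{hu}$ is a resolution of $\Ass$
\cite{Lyu11,HM12}, and it consists of the cellular chains of the unital
associahedra \cite{MT14}. Its infinite list of unit homotopies is known
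to carry no essential information. Lyubashenko and Manzyuk proved that a
unital $A_\infty$-category admits a homotopy unital structure \cite{LM08}.
Muro proved that $\As\to\Ass$ is a homotopy epimorphism of operads
\cite{Mur16}. In the setting of $\infty$-categories, the principle that
having and preserving units are properties is established in
\cite[Section~5.4.3]{Lur17}, \cite{Har12} and \cite{Hau19}. The operadic
part of Theorem~\ref{thm-lifting} below is essentially a new proof of the
results of \cite{LM08} and of \cite{Mur16} for complexes. The module
part is what the conjecture asks for.

The shape of our finite resolution is suggested by an old idea: a unit
is an idempotent which acts invertibly. For monoidal categories it is
due to Saavedra, see \cite{Koc08}. Kraus showed in homotopy type theory
that the type of such units is a proposition \cite{Kra20}. Recording
invertibility by one-sided inverses is also standard there
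\cite[Section~4.3]{UFP13}. We know of no earlier finite extension of
$\mA$ which was shown to resolve $\Ass$, so the result seems to be new
even for the operad alone.

\subsection{$n\wedge1$-operad modules.}\label{sec-modules}
We recall the setting of \cite{Lyu12}. An object of the category $\nOp$
is a tuple $P=(\ca_1,\dots,\ca_n;\cp;\ca_0)$. Here $\ca_k$ is an operad,
said to stand at \emph{place} $k$, and $\cp$ is a family of complexes
$\cp(\ell)$, $\ell\in\NN^n$. An element of $\cp(\ell)$ has $n$ groups of
inputs, with $\ell^k$ inputs in the $k$-th group. For $k\in\bn$ the operad
$\ca_k$ acts by substitution into the $k$-th group, and $\ca_0$ acts by
\[ \rho:\cp(\ell_1)\tens\dots\tens\cp(\ell_p)\tens\ca_0(p)
   \to\cp(\ell_1+\dots+\ell_p). \]
These actions are unital, associative, and commute with each other. For
$p=0$ we get a map $\rz:\ca_0(0)\to\cp(0)$. The complexes $\ca_k(m)$ and
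$\cp(\ell)$ are the \emph{components} of $P$. We write $y\cdot z$ for the
substitution of an operad element $y$ into one input of $z$; the input
will be clear from the context. Complexes $A_1,\dots,A_n,B$ give the
object $\HOM(A_1,\dots,A_n;B)$. It consists of their endomorphism operads
and of the complexes of linear maps
$A_1^{\tens\ell^1}\tens\dots\tens A_n^{\tens\ell^n}\to B$.

A freely generated graded object has a $\kk$-basis of \emph{monomials},
which are planar trees with vertices labelled by generators. A
\emph{cell extension} $Y\subset Y\langle V\rangle$ is obtained by freely
adjoining a well-ordered set $V$ of homogeneous generators, each in a
specified component, so that every $v\partial$ is expressed through $Y$
and the preceding generators.

By \cite{Lyu12}, $\nOp$ is a model category whose weak equivalences are
the quasi-isomorphisms and whose fibrations are the surjections. Cell
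extensions are cofibrations. Adjoining two generators $y,z$ with
$z\partial=y$ is a trivial cofibration. The terminal object $0$ has all
components equal to zero.

\subsection{Resolution $\mF_n\to\FAs_n$.}\label{sec-resolution}
All components of $\Ass$ and $\FAss_n$ equal $\kk$, and all compositions
and actions are given by multiplication. Replacing the nullary
components with $0$ we get $\As$ and $\FAs_n$. Put
\[ X=(\mA,\dots,\mA;\mF_n;\mA). \]
Each copy of $\mA$ is freely generated by operations $m_p$, $p\ge2$, of
degree $2-p$. The module $\mF_n$ is freely generated by elements
$\sff_\ell$, $\ell\in\NN^n-0$, of degree $1-|\ell|$. The differential is
recalled in Section~\ref{sec-second}. In any object under $X$ we write
$y*z$ for $(y\tens z)m_2$ in an operad and for $\rho(y,z;m_2)$ in the
module. The elements $m_2$ and $\sff_{e_k}$ are cycles, the operation $*$
is associative in cohomology, and
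$\sff_{e_k}*\sff_{e_k}\sim m_2\cdot\sff_{e_k}$.

\begin{theorem}[Lyubashenko \cite{Lyu12}]\label{thm-L}
The object $X$ is cofibrant. The morphism
$X\to(\As,\dots,\As;\FAs_n;\As)$ which takes $m_2$ and $\sff_{e_k}$ to
$1$, and the other generators to $0$, is a surjective quasi-isomorphism.
\end{theorem}

\subsection{Resolutions with units.}\label{sec-with-units}
Denote the target in Theorem~\ref{thm-L} by $U_\varnothing$. For a
non-empty $S\subset\bn$ put $S^+=S\cup\{0\}$. Let $U_S$ have the operad
$\Ass$ at the places of $S^+$, the operad $\As$ at the other places, and
the module $\FAss_n$. It governs commuting homomorphisms $A_k\to B$ which
are unital for $k\in S$. A \emph{resolution of $U_S$ over $X$} is a cell
extension $X\subset G$ together with a quasi-isomorphism $G\to U_S$
extending $X\to U_\varnothing\subset U_S$. Since $U_S$ has zero
differential, this morphism is surjective, and $G$ is a cofibrant
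replacement of $U_S$.

For $S\ne\varnothing$ define a cell extension $G_S$ of $X$ as follows. At
each place of $S^+$ adjoin nullary operations $\sfu,\sft$ and unary
operations $\sfg,\sfh$. To the module adjoin nullary elements
$\sfp,\sfq$. The generators $\sfu,\sfg,\sfp$ are cycles of degree $0$.
The generators $\sft,\sfh,\sfq$ have degree $-1$, and
\begin{equation}\label{eq-G}
\sft\partial=\sfu*\sfu-\sfu,\qquad
\sfh\partial=\sfg\cdot(\sfu*1)\cdot(1*\sfu)-1,\qquad
\sfq\partial=\sfp*\sfy-\sfu\rz.
\end{equation}
Here $\sfy$ is the $*$-product of the elements
$\sfy_k=\sfu\cdot\sff_{e_k}$, $k\in S$, with any fixed order and
bracketing. The right-hand sides in \eqref{eq-G} are cycles, so
$\partial^2=0$.

\begin{theorem}[Theorems \ref{thm-finite} and \ref{thm-lower}]
\label{thm-main}
Let $S\subset\bn$. The least number of generators adjoined in a
resolution of $U_S$ over $X$ is $0$ if $S=\varnothing$, and $4|S|+6$
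otherwise. In the latter case it is attained by $G_S$, and $G_S\to U_S$
is a homotopy isomorphism in every component.
\end{theorem}

The case $S=\varnothing$ is Theorem~\ref{thm-L}, which we use and do not
reprove. From now on $S\ne\varnothing$.

\begin{definition}\label{def-unital}
Let $\phi:X\to P$ be a morphism. A \emph{unit cycle} at place $k$ is a
cycle $u_k\in\ca_k(0)$ of degree $0$ such that $u_k*1\sim1\sim1*u_k$ in
$\ca_k(1)$. We call $\phi$ \emph{unital} if there are unit cycles $u_k$,
$k\in S^+$, and
\[ u_k\cdot\sff_{e_k}\sim u_0\rz\qquad\text{for all }k\in S. \]
Elements of $X$ and their images in $P$ are denoted in the same way.
\end{definition}

Two unit cycles at one place are cohomologous, since $u\sim u*u'\sim u'$.
So the last condition does not depend on their choice. Unitality depends
only on the map induced in cohomology, and it is preserved by composition
with any morphism $P\to P'$. For $S=\bn$ and $P=\HOM(A_1,\dots,A_n;B)$ we
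recover the unital $A_\infty$-morphisms between unital
$A_\infty$-algebras of \cite{Lyu12}.

\begin{theorem}[Corollaries \ref{cor-conjecture} and \ref{cor-unique}]
Let $A_1,\dots,A_n,B$ be homotopy unital $A_\infty$-algebras over $\kk$.
Every unital $A_\infty$-morphism $A_1,\dots,A_n\to B$ admits a homotopy
unital structure, and the space of such structures is contractible.
\end{theorem}

\section{Homotopy unital morphisms}\label{sec-hu}
In this section we index the generators of $(\mA^{hu},\mF_n^{hu})$ by
words and obtain from them a first, infinite, resolution of $U_S$.

\subsection{The second grading.}\label{sec-second}
Tensoring componentwise with $\HOM(\kk[1],\dots,\kk[1];\kk[1])$ is an
autoequivalence of $\nOp$. It preserves surjections, quasi-isomorphisms
and cell extensions. This is the passage between the two gradings of
\cite{Lyu12}. In Sections \ref{sec-hu} and \ref{sec-extension} we use the
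second grading and keep the names of the objects. Then $X$ has generators
$b_p$ of degree $1$ and $f_\ell$ of degree $0$, with
\begin{align*}
b_p\partial&=-\sum_{\substack{a+q+c=p\\1<q<p}}
 (1^{\tens a}\tens b_q\tens1^{\tens c})b_{a+1+c},\\
f_\ell\partial&=\sum_{k\in\bn}\sum_{q>1}\sum b_q\cdot f_{\ell-(q-1)e_k}
 -\sum_{\substack{\ell_1+\dots+\ell_p=\ell\\p>1,\ \ell_i\ne0}}
 \rho(f_{\ell_1},\dots,f_{\ell_p};b_p).
\end{align*}
The unmarked sum runs over the inputs of the $k$-th group. A unit cycle
$u$ now has degree $-1$ and satisfies $(1\tens u)b_2\sim1$ and
$(u\tens1)b_2\sim-1$.

\subsection{Words.}
We recall the construction of $(\mA^{hu},\mF_n^{hu})$ from \cite{Lyu12}.
First one adjoins at each place a strict unit, a nullary cycle $\bone$
with
\[ (1\tens\bone)b_2=1,\qquad(\bone\tens1)b_2=-1,\qquad
   \bone\cdot f_{e_k}=\bone\rz. \]
All other substitutions of $\bone$ into generators vanish. Then one freely
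adjoins nullary operations $\bi$, $\bj$ of degrees $-1$, $-2$, with
$\bi\partial=0$ and $\bj\partial=\bi-\bone$.

Consider words in the letters $\lx$ and $\lj$. The \emph{length} $|w|$ of
a word is the number of its letters, and its \emph{weight} is the number
of letters $\lj$. For $|w|\ge2$ let $b_w$ be obtained from $b_{|w|}$ by
substituting $\bj$ into the inputs marked $\lj$. Put $b_\lj=\bi$.

Similarly, let $W=(w_1,\dots,w_n)$ be a non-empty tuple of words, meaning
that not all $w_k$ are empty. Its length and weight are the sums of those
of the $w_k$. Let $f_W^+$ be obtained from $f_{(|w_1|,\dots,|w_n|)}$ by
substituting $\bj$ into the inputs marked $\lj$. We put $f_W=f_W^+$,
unless $W$ consists of the single letter $\lj$ in position $k$. In that
case
\[ f_W=\bv_k=\bj\cdot f_{e_k}-\bj\rz. \]

It is proved in \cite{Lyu12} that the $b_w$, at all places, and the $f_W$
freely generate a graded subobject closed under $\partial$. This is
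$(\mA^{hu},\mF_n^{hu})$. It maps to $U_\bn$ by a morphism which extends
the one from $X$ and takes $\bi$ to the unit. Since $\bj$ is even, the
Leibniz rule gives
\begin{align}
b_w\partial&=\epsilon_w-\sum_{\substack{w=avc\\v\ne\varnothing,\lx,w}}
 b_v\cdot b_{a\lx c},\label{eq-db}\\
f_W\partial&=\sum_{k\in\bn}\sum_{\substack{w_k=avc\\v\ne\varnothing,\lx}}
 b_v\cdot f_{(w_1,\dots,a\lx c,\dots,w_n)}
 -\sum_{\substack{W=W_1\cdots W_p\\p>1}}
 \rho(f^+_{W_1},\dots,f^+_{W_p};b_p)\label{eq-df}
\end{align}
for $|W|\ge2$, together with $f_{e_k}\partial=0$ and
$\bv_k\partial=\bi\cdot f_{e_k}-\bi\rz$. Here $\epsilon_{\lx\lj}=1$,
$\epsilon_{\lj\lx}=-1$, and $\epsilon_w=0$ otherwise. The element $b_v$ is
substituted into the input marked by the displayed letter $\lx$. The last
sum is over factorizations into non-empty tuples, concatenated
coordinatewise. To express it through generators, replace each
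$\bj\cdot f_{e_k}$ with $\bv_k+\bj\rz$ and absorb the arguments $\bj\rz$
into $b_p$, which turns $b_p$ into some $b_w$.

Define the weight of a monomial as the sum of the weights of its
generators. Every term of the differential preserves the weight, except
$\epsilon_w$, which lowers it by one.

Let $H_S$ be generated by $X$, by all $b_w$ at the places of $S^+$, and by
those $f_W$ in which $\lj$ occurs only in words $w_k$ with $k\in S$. By
\eqref{eq-db} and \eqref{eq-df} it is a cell extension of $X$: order the
generators by weight and then by length, taking the operad generators
first. Let $X'\subset H_S$ be generated by $X$ and the operad generators
alone. The embedding $X\subset H_S$ is unital, with unit cycles $\bi$, as
the differentials of $b_{\lx\lj}$, $b_{\lj\lx}$ and $\bv_k$ show.

\begin{proposition}\label{pro-H}
The morphism $H_S\to U_S$ is a quasi-isomorphism.
\end{proposition}

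For $S=\bn$ this is in \cite{Lyu12}, and the proof adapts the argument
given there.

\begin{proof}
Filter $H_S$ by weight. The associated graded object $\bar H$ has the same
generators, and its differential is obtained by omitting the
$\epsilon_w$. Let $E$ be obtained from $X$ by adjoining at the places of
$S^+$ nullary generators $\bi,\bj$ of weight $1$, with $\bj\partial=\bi$.
Since $X\subset E$ is a trivial cofibration, the part of $E$ of positive
weight is acyclic. The substitutions which define $b_w$ and $f_W$ give a
morphism $\bar H\to E$ preserving the weight.

Call the monomials $\bj$ and $\bj\rz$ of $E$ \emph{bare}. In any other
monomial each $\bj$ sits on an input of a vertex $b_p$ or $f_\ell$.
Absorbing it into that vertex gives a bijection between the non-bare
monomials of $E$ and the monomials of $\bar H$. A monomial of $\bar H$ is
mapped to the corresponding monomial of $E$ plus a combination of
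monomials with fewer subtrees of the form $\bj\cdot f_{e_k}$. Hence
$\bar H\to E$ is injective, and the bare monomials form a basis of the
cokernel.

By the long exact sequence, the cohomology of $\bar H$ in positive weight
has a basis consisting of the classes of $\bi$, at the places of $S^+$,
and of $\bi\rz$. The part of weight $0$ is $X$, whose nullary components
vanish. So $X\subset H_S$ is a quasi-isomorphism in non-zero arities. The
nullary components at the places of $S^+$ and in the module have
cohomology $\kk$, generated by $\bi$ and $\bi\rz$ respectively. The other
nullary components are zero. It remains to apply Theorem~\ref{thm-L}.
\end{proof}

\section{Extension of unital morphisms}\label{sec-extension}
We show that over a unital morphism the generators of positive weight can
be lifted one weight at a time. Each step is a linear equation in an
acyclic complex.

\begin{definition}
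A morphism $Y\to Y'$ of objects under $X$ has \emph{property} (L) if the
following holds. Let $\pi:P\to Q$ be a surjection. Let $\phi:Y\to P$ and
$\psi:Y'\to Q$ satisfy $\phi\pi=\psi|_Y$, and let $\phi|_X$ be unital.
Then there is $\phi':Y'\to P$ with $\phi'|_Y=\phi$ and $\phi'\pi=\psi$.
\end{definition}

Trivial cofibrations have property (L). The property is preserved by
finite and countable compositions. If $X\to Y'$ has it and $Y''$ is a
retract of $Y'$ under $X$, then $X\to Y''$ has it too.

\subsection{Linear extensions.}\label{sec-linear}
Let $Y$ be a cell extension of $X$, and let $Y'=Y\langle V\rangle$ be a
cell extension of $Y$. Denote by $\Omega\subset Y'$ the span of the
monomials with exactly one occurrence of a generator from $V$. We call
the extension \emph{linear} if $v\partial\in Y\oplus\Omega$ for all
$v\in V$. Then $Y\oplus\Omega$ is a subcomplex, and
$\Omega\simeq(Y\oplus\Omega)/Y$ acquires a differential $\delta$.

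Let $\phi:Y\to P$ be a morphism, and let $K$ be the kernel of a morphism
with source $P$. A family of maps $\xi:\Omega\to K$ of a fixed degree
between corresponding components is \emph{$Y$-linear} if it commutes, with
the Koszul signs, with all compositions and actions whose other arguments
lie in $Y$. Such a map is determined by its values on $V$. These values
are arbitrary: the value on a monomial is obtained by substituting $v\xi$
for $v$. The $Y$-linear maps form a complex $\cd$ with the differential
\[ D\xi=\xi\partial-(-1)^{\deg\xi}\delta\xi. \]

\begin{lemma}\label{lem-linear}
Let $Y\subset Y'$ be linear, and let $\pi:P\to Q$ be a surjection with
kernel $K$. Let $\phi:Y\to P$ and $\psi:Y'\to Q$ satisfy
$\phi\pi=\psi|_Y$. If $\cd$ is acyclic, then $\phi$ extends to a morphism
$Y'\to P$ lifting $\psi$.
\end{lemma}

\begin{proof}
Lifting the elements $v\psi$ we get a morphism of graded objects
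$\phi':Y'\to P$ which extends $\phi$ and lifts $\psi$. The map
$\omega=\phi'\partial-\partial\phi'$ is a derivation along $\phi'$. It
vanishes on $Y$ and takes values in $K$. So its restriction to $\Omega$ is
an element of $\cd$ of degree $1$, and
$D\omega=\omega\partial+\partial\omega=0$. Write $\omega=D\xi$ and define
a graded morphism $\phi''$ by $\phi''|_Y=\phi$ and
$v\phi''=v\phi'-v\xi$. On $\Omega$ we have $\phi''=\phi'-\xi$. Therefore
\[ v(\phi''\partial-\partial\phi'')=v\omega-v\xi\partial+v\delta\xi=0 \]
for all $v\in V$, and $\phi''$ is the required morphism.
\end{proof}

\begin{theorem}\label{thm-lifting}
The embeddings $X\subset X'$ and $X'\subset H_S$ have property
\textup{(L)}. Hence so does $X\subset H_S$.
\end{theorem}

\begin{proof}
We pass from $X$ to $X'$ by adjoining, for $r=1,2,\dots$ and for each
$k\in S^+$, the set $V$ of generators $b_w$ of weight $r$ at place $k$. We
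pass from $X'$ to $H_S$ by adjoining, for $r=1,2,\dots$, the set $V$ of
generators $f_W$ of weight $r$. Consider one such step
$Y\subset Y\langle V\rangle$. The differential does not raise the weight.
So, if a monomial of $v\partial$ contains a generator from $V$, all its
other generators have weight $0$. In particular, the step is linear. By
Lemma~\ref{lem-linear} it suffices to prove the following.

\begin{lemma}\label{lem-acyclic}
For each of these steps, if $\phi|_X$ is unital, then $\cd$ is acyclic.
\end{lemma}

\begin{proof}
We use a variant of the classical contraction of the bar complex by
insertion of a unit. Write $g_W$ for the generators in $V$. In the operad
case $W$ stands for a single word $w=w_k$, where $k$ is the place under
consideration.

By \eqref{eq-db} and \eqref{eq-df}, $g_W\delta$ involves only generators
$g_{W'}$ with $|W'|<|W|$. We call a term \emph{leading} if
$|W'|=|W|-1$. The leading terms are the following.
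\begin{itemize}
\item[(a)] For each pair of adjacent letters $\lx\lx$ in a word of $W$,
the term $b_2\cdot f_{W'}$, respectively $-b_2\cdot b_{w'}$, where the
pair is merged into one letter.
\item[(b)] For each word $w_q$ which begins with $\lx$, the term
$-\rho(f_{e_q},f_{W'};b_2)$, respectively $-(1\tens b_{w'})b_2$, where this
letter is deleted.
\item[(c)] For each word $w_q$ which ends with $\lx$, the term
$-\rho(f_{W'},f_{e_q};b_2)$, respectively $-(b_{w'}\tens1)b_2$, where this
letter is deleted.
\end{itemize}

Adjoin to $Y$ at each place $k\in S^+$ a nullary cycle $u$ of degree
$-1$, and let $\phi$ take it to a unit cycle $u_k$. This enlarges $\Omega$
but does not change the complex $\cd$. In the module case let $w_k$ be the
first word of $W$ that contains $\lj$. In both cases let $W^+$ be obtained
from $W$ by inserting a new letter $\lx$ immediately before the first
$\lj$ of $w_k$. Define a $Y$-linear map $\sigma:\Omega\to\Omega$ of degree
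$-1$ by
\[ g_W\sigma=u\cdot g_{W^+}, \]
where $u$ is substituted into the input marked by the new letter. Put
$N=\sigma\delta+\delta\sigma$. Since $u$ is a cycle,
\[ g_WN=u\cdot(g_{W^+}\delta)+(g_W\delta)\sigma. \]
This expression involves only generators of length at most $|W|$. Those
of length exactly $|W|$ come from the leading terms of $g_{W^+}\delta$ and
$g_W\delta$.

The new letter is followed by $\lj$. So it does not separate a pair
$\lx\lx$, and it is not the last letter of its word. Hence the leading
terms $T$ of $g_W\delta$ correspond bijectively to those leading terms
$T^+$ of $g_{W^+}\delta$ in which the new letter is neither merged nor
deleted. If $T$ contains $g_{W'}$, then $T^+$ contains $g_{(W')^+}$. We
have
\[ T\sigma=-u\cdot T^+. \]
In case (a) the sign comes from interchanging the odd elements $u$ and
$b_2$, which are substituted into different inputs. In cases (b) and (c)
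it comes from moving the odd map $\sigma$ past $b_2$, the element
$f_{e_q}$ or $1$ being even. Thus these terms cancel.

Exactly one leading term of $g_{W^+}\delta$ remains. If $w_k$ begins with
$\lx$, it merges the new letter with the preceding one. If $w_k$ begins
with $\lj$, it deletes the new letter as in (b). Modulo terms with shorter
generators, $g_WN$ is therefore one of
\begin{equation}\label{eq-diag}
\pm[(1\tens u)b_2]\cdot g_W,\qquad -(u\tens b_w)b_2,\qquad
-\rho(u\cdot f_{e_k},f_W;b_2).
\end{equation}

Let $\cd_m\subset\cd$ consist of the maps which vanish on the generators
of length less than $m$. These are subcomplexes, and
$\cd=\varprojlim\cd/\cd_m$. Up to shifts, $\cd_m/\cd_{m+1}$ is a product
of components of $K$, one for each $W$ of length $m$, with the
differential of $K$. The chain map $N^*:\xi\mapsto N\xi$ preserves each
$\cd_m$. On the factor indexed by $W$ it acts, up to sign, by the
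operation \eqref{eq-diag}, with an element of $K$ in place of $g_W$. In $P$
we have
\[ (1\tens u_k)b_2\sim1,\qquad(u_k\tens1)b_2\sim-1\quad(k\in S^+),\qquad
   u_k\cdot f_{e_k}\sim u_0\rz\quad(k\in S). \]
Hence each of the three operations induces $\pm1$ on the cohomology of $K$
in each degree. For the third one we use that $\rho(u_0\rz,z;b_2)$ equals
$\rho(z;(u_0\tens1)b_2)$ up to the Koszul sign.

So $N^*$ is a quasi-isomorphism on each $\cd_m/\cd_{m+1}$, and hence on
each $\cd/\cd_m$. Its cone on $\cd$ is the limit of a tower of surjections
of acyclic complexes, so it is acyclic. Thus $N^*$ is a quasi-isomorphism
of $\cd$. It is also null-homotopic, because
$N=\sigma\delta+\delta\sigma$. Therefore $\cd$ is acyclic.
\end{proof}

This completes the proof of Theorem~\ref{thm-lifting}.
\end{proof}

\subsection{Homotopy unital structures.}
A homotopy unital structure on an $A_\infty$-algebra $A$ gives a strictly
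unital $A_\infty$-algebra $A^+$, which contains $A$ and two further basis
elements, the strict unit and $\mathsf j^A$. A \emph{homotopy unital
structure} on $\sff:A_1,\dots,A_n\to B$ is a strictly unital
$A_\infty$-morphism $\sff^+:A_1^+,\dots,A_n^+\to B^+$ extending $\sff$,
subject to two conditions. First,
$\mathsf j^{A_k}\sff^+_{e_k}-\mathsf j^B\in B$ for all $k$. Second, the
components $\sff_\ell^+$ with $|\ell|>1$ take values in $B$ on arguments
from the $A_k\oplus\kk\mathsf j^{A_k}$. By \cite{Lyu12}, such structures
are the same as morphisms $H_\bn\to\HOM(A_1,\dots,A_n;B)$ which extend
$\sff$ and the structures of the algebras.

\begin{corollary}[the conjecture of \cite{Lyu12}]\label{cor-conjecture}
An $A_\infty$-morphism $\sff:A_1,\dots,A_n\to B$ between homotopy unital
$A_\infty$-algebras admits a homotopy unital structure if and only if it
is unital. If the algebras are merely unital, homotopy unital structures
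can be chosen on them as well.
\end{corollary}

\begin{proof}
Take $S=\bn$. Necessity holds because $X\subset H_\bn$ is unital.
Conversely, $\sff$ and the structures of the algebras define a morphism
$X'\to\HOM(A_1,\dots,A_n;B)$ whose restriction to $X$ is unital. Apply
property (L) of $X'\subset H_\bn$ with $Q=0$. For the last claim use
$X\subset H_\bn$ instead.
\end{proof}

\begin{corollary}\label{cor-unique}
Let $Y$ be $X$ or $X'$, and let $\phi:Y\to P$ be a morphism. The homotopy
fibre over $\phi$ of the map of derived mapping spaces
$\mathrm{Map}(H_S,P)\to\mathrm{Map}(Y,P)$ is contractible if $\phi|_X$ is
unital, and empty otherwise.
\end{corollary}

\begin{proof}
Every morphism out of $H_S$ is unital on $X$. By
Theorem~\ref{thm-lifting}, the first embedding $H_S\to H_S\sqcup_YH_S$
therefore has the left lifting property with respect to all fibrations,
so it is a trivial cofibration. For a cofibration $Y\to H_S$ between
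cofibrant objects this implies that it is a homotopy epimorphism, that is,
that all the homotopy fibres in question are empty or contractible
\cite[Section~2]{Mur16}. If $\phi|_X$ is unital, then $\phi$ extends to
$H_S$, and the fibre is not empty. Conversely, if the fibre is not empty,
then $\phi$ is homotopic to the restriction of a morphism $H_S\to P$.
Homotopic morphisms agree in cohomology, so $\phi|_X$ is unital.
\end{proof}

\begin{remark}
The target $P$ is arbitrary in Theorem~\ref{thm-lifting}. Given
differential graded quivers and a map from the product of the first $n$
sets of objects to the last one, we get an object of $\nOp$ by taking
products of complexes of multilinear maps over all sequences of objects.
So the theorem applies to $A_\infty$-categories and $A_\infty$-functors
with several entries as well.
\end{remark}

\section{The smallest unital resolution}
We return to the grading of the introduction. Property (L) turns out to
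characterize resolutions of $U_S$ over $X$. We use one implication to
construct a finite resolution and the other to bound its size from below.

\begin{proposition}\label{pro-criterion}
For a cell extension $X\subset G$ the following are equivalent:
\begin{itemize}
\item[\textup{(i)}] there is a quasi-isomorphism $G\to U_S$ under $X$;
\item[\textup{(ii)}] the embedding $X\subset G$ is unital and has
property \textup{(L)}.
\end{itemize}
\end{proposition}

\begin{proof}
The object $H_S$ satisfies both conditions, by Proposition~\ref{pro-H}
and Theorem~\ref{thm-lifting}.

Assume (ii). Property (L) with $Q=0$ gives morphisms $\alpha:G\to H_S$ and
$\beta:H_S\to G$ under $X$. Factor the diagonal $G\to G\times G$ into a
quasi-isomorphism $G\to P$ and a surjection $P\to G\times G$. The two
projections $P\to G$ induce the same map in cohomology. The composition
$X\to G\to P$ is unital, so $(1,\alpha\beta):G\to G\times G$ lifts to $P$.
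Hence $\alpha\beta$ induces the identity in cohomology. The same argument
applies to $\beta\alpha$. Thus $\alpha$ is a quasi-isomorphism, and its
composition with $H_S\to U_S$ gives (i).

Assume (i). Then $G\to U_S$ is a trivial fibration, so $H_S\to U_S$ lifts
to a morphism $\beta:H_S\to G$ under $X$. In particular, $X\subset G$ is
unital. The morphism $\beta$ is a quasi-isomorphism. Factor it into a
trivial cofibration $H_S\to H'$ and a trivial fibration $H'\to G$. The
composition $X\to H_S\to H'$ has property (L). Since $X\subset G$ is a
cofibration, $H'\to G$ has a section under $X$. So $G$ is a retract of
$H'$ under $X$, and (ii) follows.
\end{proof}

\begin{theorem}\label{thm-finite}
Map the generators $\sfu,\sfg,\sfp$ to $1\in\kk$ in the respective
components, and $\sft,\sfh,\sfq$ to $0$. The resulting morphism
$G_S\to U_S$ is a resolution of $U_S$ over $X$ and a homotopy isomorphism
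in every component.
\end{theorem}

\begin{proof}
We verify condition (ii) of Proposition~\ref{pro-criterion} in two lemmas.

\begin{lemma}\label{lem-G-unital}
The embedding $X\subset G_S$ is unital, with unit cycles $\sfu$. Moreover,
$\sfg\sim1$ and $\sfp\sim\sfu\rz$.
\end{lemma}

\begin{proof}
Suppose that $gy_1\cdots y_m=1$ in a ring, where the $y_i$ are
idempotents. Multiplying by $y_m$ on the right we get $y_m=1$. By
induction, all $y_i$ and $g$ equal $1$.

Fix a place in $S^+$. We have $\sfu*\sfu\sim\sfu$, and $*$ is associative
in cohomology. So the classes of $\sfu*1$ and $1*\sfu$ are idempotents in
the ring $H^0$ of unary operations. The formula for $\sfh\partial$ now
shows that $\sfu*1\sim1*\sfu\sim\sfg\sim1$.

It follows that $H^0$ of the nullary component of the module is a ring
under $*$, with unit $\sfu\rz$. Substituting $\sfu$ into both inputs of
$\sff_{e_k}*\sff_{e_k}\sim m_2\cdot\sff_{e_k}$ we get
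\[ \sfy_k*\sfy_k\sim(\sfu*\sfu)\cdot\sff_{e_k}\sim\sfy_k. \]
The formula for $\sfq\partial$ shows that $\sfy_k\sim\sfp\sim\sfu\rz$ for
all $k\in S$.
\end{proof}

\begin{lemma}
The embedding $X\subset G_S$ has property \textup{(L)}.
\end{lemma}

\begin{proof}
Let $\pi:P\to Q$ be a surjection with kernel $K$, let $\phi:X\to P$ be
unital, and let $\psi:G_S\to Q$ extend $\phi\pi$.

We first lift $\sfu$ and $\sft$ at a place of $S^+$. Put $\bar u=\sfu\psi$
and $\bar t=\sft\psi$. By Lemma~\ref{lem-G-unital}, $\bar u$ is a unit
cycle in $Q$. Choose a unit cycle $u$ in $P$. Then $u\pi\sim\bar u$. Since
$\pi$ is surjective, we may add a boundary to $u$ and assume that
$u\pi=\bar u$. Choose $t$ with $t\partial=u*u-u$. The element
$z=\bar t-t\pi$ is a cycle of degree $-1$. Let $y$ be any preimage of $z$
of degree $-1$, and put
\[ u'=u+y\partial,\qquad t'=t+y*u+u*y+y*(y\partial)-y. \]
Then $u'$ is a unit cycle, and $t'\partial=u'*u'-u'$. Since
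$y\partial\pi=z\partial=0$, we have $u'\pi=\bar u$ and
\[ \bar t-t'\pi=2z-z*\bar u-\bar u*z. \]
The right-hand side is a boundary, because $\bar u$ is a unit cycle.
Adding a suitable boundary to $t'$ we achieve $t'\pi=\bar t$. We map
$\sfu$ to $u'$ and $\sft$ to $t'$.

Having done this at all places of $S^+$, we adjoin $\sfg$ and $\sfh$ at one
place at a time. This is a linear extension. Up to a shift and signs, its
complex $\cd$ is the cone of the map
\[ z\mapsto z\cdot(u'*1)\cdot(1*u') \]
on the unary component of $K$ at this place. The map induces the identity
in cohomology. So $\cd$ is acyclic, and Lemma~\ref{lem-linear} applies.

Finally, adjoining $\sfp$ and $\sfq$ is also a linear extension. Its
complex is, in the same sense, the cone of the map $z\mapsto z*y'$ on the
nullary component of the module part of $K$, where $y'$ is the image of
$\sfy$ in $P$. Since $\phi$ is unital, $y'\sim u'\rz$. So this map too
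induces the identity in cohomology, and Lemma~\ref{lem-linear} applies
again.
\end{proof}

By Proposition~\ref{pro-criterion} there is a quasi-isomorphism
$G_S\to U_S$ under $X$. The object $U_S$ is concentrated in degree $0$ and
has only one unit cycle at each place of $S^+$. So, by
Lemma~\ref{lem-G-unital}, this quasi-isomorphism is the morphism described
in the theorem. The components of $G_S$ and $U_S$ are complexes of free
$\kk$-modules bounded above. A quasi-isomorphism between such complexes is
a homotopy isomorphism.
\end{proof}

\begin{corollary}
The operad $\mA\langle\sfu,\sft,\sfg,\sfh\rangle$ is a cofibrant
replacement of $\Ass$. The module over it freely generated by the
$\sff_\ell$, $\ell\in\NN^n-0$, and by $\sfp,\sfq$, with the differential
of $G_\bn$, is a cofibrant replacement of $\FAss_n$.
\end{corollary}

\begin{theorem}\label{thm-lower}
Let $G=X\langle V\rangle$ be a resolution of $U_S$ over $X$ with $V$
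finite. In each component, $V$ has as many generators of even degree as of
odd degree. Moreover, $V$ contains at least two nullary and two unary
generators at each place of $S^+$, and at least two nullary generators of
the module. In particular, $|V|\ge4|S|+6$.
\end{theorem}

\begin{proof}
Let $\chi_k(m)$ be the sum of $(-1)^{\deg v}$ over the generators $v\in V$
of arity $m$ at place $k$. Let $\chi(\ell)$ be the same sum over the module
generators of arity $\ell$. We first prove that all these numbers vanish.

Choose a ring homomorphism from $\kk$ to a field $\FF$, and positive
integers $d_0,\dots,d_n$. Consider the commutative algebras
$A_k=\FF^{d_k}$, $k\in\bn$, and $B=\FF^{d_0}$. Let $A_k\to B$ be the
projection to the first factor followed by the unit of $B$. These
homomorphisms give a morphism
\[ \gamma:G\to U_S\to M=\HOM_\FF(A_1,\dots,A_n;B). \]
Let $I$ be either the ideal $M$ itself or the ideal formed by the module
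part of $M$. Let $\mathcal E$ be the complex of derivations $G\to I$ along
$\gamma$ which vanish on $X$. Such a derivation is given by arbitrary
values on $V$, so $\mathcal E$ is finite dimensional over $\FF$.

We claim that $\mathcal E$ is acyclic. For a finite dimensional complex
$C$ over $\FF$, regard $\FF\oplus C$ as a graded commutative algebra with
$C^2=0$. Then $M_C=M\oplus(I\tens C)$ is a subobject of
$M\tens(\FF\oplus C)$, and $X\to M\subset M_C$ is unital. Morphisms
$G\to M_C$ under $X$ which project to $\gamma$ are the cycles of degree
$0$ in $\mathcal E\tens C$. Take $C=\FF[m]$ and a surjection $C'\to C$ from
a finite dimensional acyclic complex. By
Proposition~\ref{pro-criterion}, $X\subset G$ has property (L). Apply it to
$M_{C'}\to M_C$. We find that each cycle of degree $0$ in
$\mathcal E\tens C$ lifts to a cycle in the acyclic complex
$\mathcal E\tens C'$. So it is a boundary. As $m$ is arbitrary, the claim
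follows.

The Euler characteristic of $\mathcal E$ is therefore zero. The two
choices of $I$ give
\[ \sum_\ell\chi(\ell)\,d_0d_1^{\ell^1}\cdots d_n^{\ell^n}=0,\qquad
   \sum_{k=0}^n\sum_m\chi_k(m)\,d_k^{m+1}=0. \]
These polynomial identities hold for all positive integers $d_k$. Hence
all $\chi(\ell)$ and $\chi_k(m)$ vanish.

It remains to show that each of the components named in the theorem
contains at least one generator. Write $G=(\ca_1,\dots,\ca_n;\cp;\ca_0)$.
By Proposition~\ref{pro-criterion} there are unit cycles $u_k$,
$k\in S^+$. They are not boundaries, since $u_k*1\sim1$ and the class of
$1$ is non-zero. In particular $\ca_k(0)\ne0$, so there is a nullary
generator at place $k$.

Suppose that there is no unary generator at a place $k\in S^+$. Send all
generators of $\ca_k$ to zero in the operad which equals $\kk$ in arity $1$
and vanishes elsewhere. This is a chain map, because the differentials of
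the generators lie in arities where the target vanishes. It takes the
boundary $u_k*1-1$ to $-1$, a contradiction.

Suppose that there is no nullary generator in the module. The operads of
$G$ have a module equal to $\ca_0(0)$ in arity $0$ and to zero elsewhere,
on which $\rho$ is the composition of $\ca_0$. Map $\cp$ to this module by
sending all its generators to zero. For the same reason this is a chain
map. For $k\in S$ it takes the boundary $u_k\cdot\sff_{e_k}-u_0\rz$ to
$-u_0$, which is not a boundary. This contradiction completes the proof.
\end{proof}

Theorems \ref{thm-L}, \ref{thm-finite} and \ref{thm-lower} together give
Theorem~\ref{thm-main}.

\begin{remark}
The generators of $\mA^{hu}$ of degree $-d$ correspond to the words with
$\#\lx+2\,\#\lj=d+2$. For $d=0,1,2,\dots$ their numbers are the Fibonacci
numbers $2,3,5,8,13,\dots$. For $\mA\langle\sfu,\sft,\sfg,\sfh\rangle$ the
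numbers are $3,3,1,1,1,\dots$. The lower bound concerns resolutions over
$X$, those for which forgetting the units leaves the usual
$A_\infty$-algebras and $A_\infty$-morphisms. The larger modules
$\mF_n^{hu}$ remain useful, since they carry the strictly coassociative
comultiplication of \cite{Lyu12}. We make no such claim for $G_\bn$.
\end{remark}

\tableofcontents
\end{document}
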